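\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\ff}{\mathfrak{f}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}

\title{Shock fluctuations in TASEP\\ from one-point estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\sloppy

\begin{abstract}
Bufetov and Ferrari found the limit laws of a second class particle in a TASEP shock formed by blocks of particles of width $t^\delta$. We give a short proof of their results which uses no geodesics. It rests on two couplings. The first shows that a minimum of independent TASEPs lies below the TASEP started from the minimum, and turns the one-point Tracy--Widom theorem into asymptotic independence. The second turns a bound on the mean current into an $O(t^{-1/3})$ bound on the probability that the step and the stationary process differ at a given site, and gives the Gaussian regime.
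\end{abstract}

\section{Introduction and main results}

In the totally asymmetric simple exclusion process (TASEP) every site of $\Z$ holds at most one particle, and each particle moves one step to the right at rate $1$ when that site is free. A second class particle moves by the same rule, but ordinary particles treat it as a hole and swap places with it. It serves as a microscopic marker of a shock~\cite{Li99}. For deterministic initial data, shock fluctuations were first analyzed through last passage percolation~\cite{FN15,N18,FGN19}.

Bufetov and Ferrari~\cite{BF22} considered the following initial condition. Ordinary particles fill the sites to the left of $-M_-$ and the sites $1,\dots,M_+$, and a second class particle sits at $0$. Take $M_+=\lfloor at^\delta\rfloor$ and $M_-=\lfloor bt^\delta\rfloor$. Their main result describes the position of the second class particle at time $t$ in three regimes.
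\begin{itemize}
\item[(a)] For $\delta=1$ it fluctuates on the scale $t^{1/3}$, and the limit is a weighted difference of two independent GUE Tracy--Widom variables (Proposition~\ref{prop:TW}).
\item[(b)] For $2/3<\delta<1$ the limit has the same form and the scale is $t^{4/3-\delta}$ (also Proposition~\ref{prop:TW}).
\item[(c)] For $0<\delta<2/3$ the scale is $t^{1-\delta/2}$ and the limit is Gaussian (Proposition~\ref{prop:Gauss}).
\end{itemize}
We reprove these statements, their versions for colored height functions, and the Tracy--Widom limits for two colliding shocks (Proposition~\ref{prop:two}). Some misprints in the original statements are corrected in Remark~\ref{rem:misprints}.

As in~\cite{BF22}, an exact identity reduces the problem to two theorems on TASEP with step initial condition. Heights at distance much larger than $t^{2/3}$ are asymptotically independent (Theorem~\ref{thm:dec}), and increments over distances much smaller than $t^{2/3}$ are Gaussian (Theorem~\ref{thm:loc}). Nearly all the work lies in these two theorems. The proof in~\cite{BF22} constructs backwards geodesics, compares them with stationary ones as in~\cite{CP15}, imports exit point estimates from~\cite{FO18}, bounds the geodesic at time $t/2$, and extends this bound to all times by the dyadic argument of~\cite{BSS14}. Ferrari and Nejjar~\cite{FN24} later found a more direct approach to second class particles at shocks. Their proof of independence still uses the localization theorem of~\cite{BF22}, and so does the decoupling result of~\cite{FG25}.

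Here all of these steps are replaced by two elementary lemmas.

For (a) and (b), we observe that the pointwise minimum of \emph{independent} TASEP height functions evolves like a TASEP in which some jumps are suppressed (Lemma~\ref{lem:min}). Start the independent processes from well separated steps. By the curvature of the limit shape, each of them realizes the minimum at its own observation point. We thus obtain independent variables which lie below the dependent ones and have the same limit laws. This forces the two families to agree asymptotically.

For (c), we couple the step process with a single stationary process. The gap between their heights is nonnegative and has mean $O(t^{1/3})$. It bounds the number of discrepancies in a window of length $t^{2/3}$, and monotonicity under shifts turns this into a bound at each site (Lemma~\ref{lem:disc}). A window of length $\ell$ therefore contains $O(\ell t^{-1/3})$ discrepancies on average. This is $o(\sqrt\ell)$ exactly when $\ell=o(t^{2/3})$.

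The only input from exact solvability consists of two classical \emph{one-point} results, the Tracy--Widom limit and one tail bound. They are stated in the appendix, and results of both kinds are also inputs of~\cite{BF22}. We use no result proved in that paper.

Several ingredients are known, although we include their short proofs. That TASEP commutes with minima is due to Sepp\"al\"ainen~\cite{Sep98}. Locating a second class particle by comparing two height functions is the idea of~\cite{FN24}. Lemma~\ref{lem:sym} is a case of the color-position symmetry~\cite{AHR09,AAV11,BB21}. It also appears as skew time reversal in~\cite{MQR21}, and is visible in the Poisson-avoiding metric of~\cite{DZ26}; our proof is a totally asymmetric version of the duality in~\cite{BD26}. Restarting the process at a time $o(t)$ is the slow decorrelation argument of~\cite{Fer08,CFP12}, based on a lemma from~\cite{BC11}. Monotonicity under shifts of the step goes back to Rost's work on local equilibrium~\cite{Ro81}. What we believe to be new are Lemmas~\ref{lem:min} and~\ref{lem:disc} and the resulting proofs of the two theorems.

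\paragraph{Outline:} Section~\ref{sec:exact} contains the finite time identities. In Section~\ref{sec:main} we state the limit theorems for shocks and deduce them from Theorems~\ref{thm:dec} and~\ref{thm:loc}. The two couplings are constructed in Section~\ref{sec:couplings}, and the two theorems are proved in Section~\ref{sec:step}.

\section{Exact relations to the step initial condition}\label{sec:exact}

\subsection{Counting functions and a symmetry}

A \emph{counting function} is a map $F:\Z\to\Z$ such that $\eta(x)=F(x)-F(x+1)\in\{0,1\}$ for all $x$. We regard $\eta$ as a particle configuration. A minimum of finitely many counting functions is again a counting function. A jump attempt from $z-1$ to $z$ acts by the operator $U_z$, which changes only the value at $z$:
\begin{equation}\label{eq:update}
(U_zF)(z)=F(z)+\min\{\eta(z-1),1-\eta(z)\}=\min\{F(z-1),F(z+1)+1\}.
\end{equation}

A \emph{Poisson field} $\cP=(\cP(z))_{z\in\Z}$ is a family of independent rate one Poisson processes, whose points we call marks. Let $\Phi_{s,t}F$ be obtained from $F$ by applying $U_z$ at each mark of each $\cP(z)$ in $(s,t]$, in chronological order. Almost surely there are sites without marks in $[0,t]$ arbitrarily far in both directions. The value of $F$ at such a site does not move, and between two of them only finitely many updates occur. This defines $\Phi_{s,t}$, and allows us to argue by induction over the marks. Using one field for all initial conditions is the basic coupling. By \eqref{eq:update}, for $k\in\Z$,
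\begin{equation}\label{eq:minplus}
\Phi_{s,t}\min\{F,G\}=\min\{\Phi_{s,t}F,\Phi_{s,t}G\},\qquad \Phi_{s,t}(F+k)=\Phi_{s,t}F+k.
\end{equation}
In particular $\Phi_{s,t}$ preserves the order of counting functions. It also preserves the sitewise order of configurations, because $U_z$ just sorts the pair $(\eta(z-1),\eta(z))$. The latter property is called attractiveness.

The step with particles on $(-\infty,y]$ has counting function $w_y(x)=(y+1-x)_+$. Every counting function satisfies
\begin{equation}\label{eq:wedge}
F\le F(y+1)+w_y .
\end{equation}
Put $\N_y(x,t)=(\Phi_{0,t}w_y)(x)$ and $\N=\N_0$. Thus $\N(x,t)$ is the number of particles at sites $\ge x$ at time $t$ for the step initial condition, and the usual height function is $h(x,t)=2\N(x+1,t)+x$. Counting functions at a real position $x$ are evaluated at $\lceil x\rceil$.

\begin{lem}\label{lem:sym}
For fixed $x\in\Z$ and $t\geq0$, the families $(\N_y(x,t))_{y\in\Z}$ and $(\N(x-y,t))_{y\in\Z}$ have the same law.
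\end{lem}

\begin{proof}
For nonnegative counting functions define the symmetric pairing
\[
\langle F,G\rangle=\min_{u\in\Z}\{F(u)+G(1-u)\}.
\]
Then $\langle F,w_{-x}\rangle=\min_u\{F(u)+(u-x)_+\}=F(x)$. In $\langle U_zF,G\rangle$, the term $u=z$ is at least the smaller of the terms $u=z\pm1$, by \eqref{eq:update}. It can therefore be dropped, and by symmetry
\[
\langle U_zF,G\rangle=\min_{u\ne z}\{F(u)+G(1-u)\}=\langle F,U_{1-z}G\rangle .
\]
Moving the updates across the pairing one at a time gives
\[
(U_{z_k}\cdots U_{z_1}w_y)(x)=(U_{1-z_1}\cdots U_{1-z_k}w_{-x})(-y).
\]
Apply this to the marks in $[-R,R]\times[0,t]$ and let $R\to\infty$. We get $\N_y(x,t)=\N^*_{-x}(-y,t)$ for all $y$, where $\N^*$ is driven by the image of the marks under $(z,s)\mapsto(1-z,t-s)$. This image is again a Poisson field, and a translation by $x$ finishes the proof.
\end{proof}

In a TASEP with several classes, a particle treats those of larger class as holes. Hence, for each $c$, the particles of class at most $c$ form an ordinary TASEP, and all these processes use the same marks. Our initial configurations are finite unions of blocks. The number of particles at sites $\geq x$ in such a configuration is the minimum over the blocks of $k+w_y(x)$, where $y$ is the right end of the block and $k$ is the number of particles to the right of $y$.

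\subsection{One shock}

Let $M_\pm$ be positive integers, and fill the sites $z<-M_-$ with first class particles. We complete this configuration in two ways.
\begin{itemize}
\item Put first class particles on $[1,M_+]$ and a second class particle at $0$. The position of the latter at time $t$ is $\ff^{(1)}(t)$.
\item Put second class particles on $[0,M_+]$. The number of particles of class $c$ at sites $\ge x$ at time $t$ is $\fN^{(1)}_c(x,t)$.
\end{itemize}

\begin{prop}[{\cite[Proposition 2.5]{BF22}}]\label{prop:exact1}
Let $\Delta=\N(x-M_+,t)-\N(x+M_-+1,t)-M_+$. Then $\Pb(\ff^{(1)}(t)\ge x)=\Pb(\Delta\ge1)$ and
\[
\big(\fN^{(1)}_1(x,t),\ \fN^{(1)}_2(x,t)-M_+\big)\stackrel{d}{=}\big(\N(x+M_-+1,t),\ \min\{\Delta,1\}\big).
\]
\end{prop}

\begin{proof}
Write $A=\N_{M_+}(x,t)$ and $B=\N_{-M_--1}(x,t)$. By \eqref{eq:minplus}, in both systems the total number of particles at sites $\ge x$ is $\min\{A,M_++1+B\}$. The number of first class particles among them is $\min\{A,M_++B\}$ in the first system and $B$ in the second. So $\ff^{(1)}(t)\ge x$ if and only if $A-B\ge M_++1$, and $\fN^{(1)}_2=\min\{A-B,M_++1\}$. Now apply Lemma~\ref{lem:sym} to $(A,B)$.
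\end{proof}

\subsection{Two shocks}

Let $M,N$ be positive integers, and fill the sites $z<-M-N$ with first class particles. To define $\ff^{(2)}(t)$, add first class particles on $[-M,-1]\cup[M+1,M+N]$ and a second class particle at $M$. To define $\fN^{(2)}_c(x,t)$, add instead second class particles on $[-M,-1]$ and third class particles on $[M,M+N]$.

\begin{prop}[{\cite[Proposition 2.6]{BF22}}]\label{prop:exact2}
Let
\[
\begin{aligned}
\Delta_1&=\N(x-M-N,t)-\N(x+1,t)-N,\\
\Delta_2&=\N(x+1,t)-\N(x+M+N+1,t)-M .
\end{aligned}
\]
Then $\Pb(\ff^{(2)}(t)\ge x)=\Pb(\Delta_1+(\Delta_2)_+\ge1)$ and, at the point $(x,t)$,
\begin{multline*}
\big(\fN^{(2)}_1,\ \fN^{(2)}_2-M,\ \fN^{(2)}_3-N\big)\\
\stackrel{d}{=}\big(\N(x+M+N+1,t),\ \min\{\Delta_2,0\},\ \min\{\Delta_1+(\Delta_2)_+,1\}\big).
\end{multline*}
\end{prop}

\begin{proof}
Let $A,B,C$ be the values of $\N_y(x,t)$ at $y=M+N$, $-1$, $-M-N-1$, and let $D=\min\{B,M+C\}$. In both systems the total number of particles at sites $\geq x$ is $\min\{A,N+1+D\}$. In the first system $\min\{A,N+D\}$ of them are of first class, so $\ff^{(2)}(t)\ge x$ if and only if $A-D\ge N+1$. In the second, $\fN^{(2)}_1=C$ and $\fN^{(2)}_1+\fN^{(2)}_2=D$. Since $A-D=A-B+(B-C-M)_+$, Lemma~\ref{lem:sym} gives the claim.
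\end{proof}

\section{Main asymptotic results}\label{sec:main}

Throughout, $\xi,\xi_1,\xi_2,\dots$ are independent GUE Tracy--Widom variables, $\mathcal G$ is a standard Gaussian, and $\Rightarrow$ is convergence in distribution as $t\to\infty$. Set
\[
\mu(x,t)=\frac{(t-x)^2}{4t},\qquad \sigma(\alpha)=2^{-4/3}(1-\alpha^2)^{2/3}.
\]
The one-point theorem (Proposition~\ref{prop:onepoint}) says that
\begin{equation}\label{eq:TW}
\frac{\N(x,t)-\mu(x,t)}{t^{1/3}}\Rightarrow-\sigma(\alpha)\xi\qquad\text{whenever } x/t\to\alpha\in(-1,1).
\end{equation}
Rounding positions changes $\N$ and $\mu$ by $O(1)$, which will always be negligible.

\subsection{Location of the shock}

Let $a,b>0$, $0<\delta\le1$, $M_+=\lfloor at^\delta\rfloor$ and $M_-=\lfloor bt^\delta\rfloor$. Define
\[
v=\frac{b-a}{a+b},\qquad x_*=vt+\frac{a-b}{2}\,t^\delta .
\]
The deterministic part of $\Delta$ is linear in $x$ and vanishes at $x_*$:
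\begin{equation}\label{eq:lin}
\mu(x-at^\delta,t)-\mu(x+bt^\delta,t)-at^\delta=-\frac{a+b}{2}\,t^{\delta-1}(x-x_*).
\end{equation}
For $x=x_*$ the two arguments on the left are $vt\mp\frac{a+b}2t^\delta$. If $\delta<1$, both lie in the rarefaction fan $(-t,t)$ for large $t$. If $\delta=1$, then $x_*=\frac{(a-b)(a+b-2)}{2(a+b)}t$, and both lie in the fan precisely when
\begin{equation}\label{eq:range}
(a+b)^2<4\min\{a,b\}.
\end{equation}
Equivalently, $0<a,b<1$ and $2-a-2\sqrt{1-a}<b<2\sqrt a-a$.

\subsection{One shock}

\begin{prop}\label{prop:TW}
Let $2/3<\delta\le1$. If $\delta<1$, put $c_1=c_2=\sigma(v)$. If $\delta=1$, assume \eqref{eq:range} and put $c_1=\sigma(v+\frac{a+b}2)$, $c_2=\sigma(v-\frac{a+b}2)$. Then
\[
\frac{\ff^{(1)}(t)-x_*}{t^{4/3-\delta}}\Rightarrow\frac{2}{a+b}(c_1\xi_1-c_2\xi_2).
\]
Moreover, for $s\in\R$ and $x=x_*+st^{4/3-\delta}$,
\begin{multline*}
t^{-1/3}\Big(\fN^{(1)}_1(x,t)-\mu(x+bt^\delta,t),\ \fN^{(1)}_2(x,t)-at^\delta\Big)\\
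\Rightarrow\Big(-c_1\xi_1,\ \min\big\{c_1\xi_1-c_2\xi_2-\tfrac{a+b}2s,\,0\big\}\Big).
\end{multline*}
\end{prop}

\begin{proof}
The points $x+M_-+1$ and $x-M_+$ are at distance of order $t^\delta\gg t^{2/3}$. By Theorem~\ref{thm:dec} and \eqref{eq:lin},
\[
t^{-1/3}\big(\N(x+M_-+1,t)-\mu(x+bt^\delta,t),\ \Delta\big)\Rightarrow\big(-c_1\xi_1,\ c_1\xi_1-c_2\xi_2-\tfrac{a+b}2s\big).
\]
Proposition~\ref{prop:exact1} gives the second claim. Since $c_1\xi_1-c_2\xi_2$ has no atoms, it also gives $\Pb(\ff^{(1)}(t)\ge x)\to\Pb(c_1\xi_1-c_2\xi_2\ge\frac{a+b}2s)$, which is the first.
\end{proof}

\begin{prop}\label{prop:Gauss}
Let $0<\delta<2/3$. Then
\[
\frac{\ff^{(1)}(t)-vt}{t^{1-\delta/2}}\Rightarrow\sqrt{\frac{4ab}{(a+b)^3}}\;\mathcal G .
\]
Moreover, for $s\in\R$ and $x=vt+st^{1-\delta/2}$,
\[
\frac{\fN^{(1)}_2(x,t)-at^\delta}{t^{\delta/2}}\Rightarrow\min\bigg\{\sqrt{\frac{ab}{a+b}}\;\mathcal G-\frac{a+b}2s,\ 0\bigg\}.
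\]
\end{prop}

\begin{proof}
The right side of \eqref{eq:lin} is now $-\frac{a+b}2st^{\delta/2}+O(t^{2\delta-1})$, and $2\delta-1<\delta/2$. Apply Theorem~\ref{thm:loc} with $\alpha=v$ and $\ell=M_++M_-+1$. As $\frac14(1-v^2)(a+b)=\frac{ab}{a+b}$, we get
\[
t^{-\delta/2}\Delta\Rightarrow\sqrt{\frac{ab}{a+b}}\;\mathcal G-\frac{a+b}2s .
\]
Both claims follow from Proposition~\ref{prop:exact1}, as before.
\end{proof}

\begin{remark}\label{rem:misprints}
These are Propositions 3.1, 3.3 and 3.5 of~\cite{BF22}, up to the following misprints in the arXiv version.
\begin{itemize}
\item In Proposition 3.1 there, the lower bound on $b$ has $\sqrt a$ in place of $\sqrt{1-a}$. The correct bound is the one derived in Section 3.1 there.
\item In Proposition 3.3 there, $r$ should be $(a-b)/2$. (For $a=b$, particle-hole symmetry makes the law of $\ff^{(1)}(t)$ symmetric.) The centering of $\fN_1^{(1)}$ is the expansion of $\mu(x+bt^\delta,t)$, whose terms of order $t^{2\delta-1}$ and $t^{1/3}$ carry plus signs.
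\item In Proposition 3.5 there, the term linear in $s$ needs a minus sign, since $\fN_2^{(1)}(x,t)$ is nonincreasing in $x$.
\end{itemize}
\end{remark}

\subsection{Two colliding shocks}

\begin{prop}[{\cite[Proposition 3.7]{BF22}}]\label{prop:two}
Let $0<m\le n<1$ with $n<2\sqrt m-m$, and let $M=\lfloor mt\rfloor$, $N=\lfloor nt\rfloor$. Put $\lambda=m+n$ and $u=\frac\lambda2+\frac{m-n}\lambda$.

(a) If $u>0$, then $t^{-1/3}(\ff^{(2)}(t)-ut)\Rightarrow\frac2\lambda\big(\sigma(u)\xi_2-\sigma(u-\lambda)\xi_1\big)$.

(b) If $u=0$, fix $s\in\R$ and let
\[
Z_1=\sigma(0)\xi_2-\sigma(\lambda)\xi_1-\tfrac\lambda2s,\qquad Z_2=\sigma(\lambda)\xi_3-\sigma(0)\xi_2-\tfrac\lambda2s .
\]
Then $\Pb(\ff^{(2)}(t)\ge st^{1/3})\to\Pb(Z_1+(Z_2)_+\ge0)$ and, at the point $(st^{1/3},t)$,
\begin{multline*}
t^{-1/3}\Big(\fN^{(2)}_1-\tfrac{(1-\lambda)^2}4t,\ \fN^{(2)}_2-mt,\ \fN^{(2)}_3-nt\Big)\\
\Rightarrow\Big(-\tfrac{1-\lambda}2s-\sigma(\lambda)\xi_3,\ \min\{Z_2,0\},\ \min\{Z_1+(Z_2)_+,0\}\Big).
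\end{multline*}

(c) If $u<0$, then $t^{-1/3}\ff^{(2)}(t)\Rightarrow\frac{\sigma(\lambda)}\lambda(\xi_3-\xi_1)$.
\end{prop}

\begin{proof}
The hypotheses say that $\lambda^2<4m\le4n$. This gives $-1<u-\lambda<u<1$, and in particular $\lambda<1$ when $u\le0$. The deterministic parts of $\Delta_1$ and $\Delta_2$ are
\[
\begin{aligned}
\mu(x-\lambda t,t)-\mu(x,t)-nt&=-\tfrac\lambda2(x-ut),\\
\mu(x,t)-\mu(x+\lambda t,t)-mt&=-\tfrac\lambda2(x+ut).
\end{aligned}
\]
In each case we combine Proposition~\ref{prop:exact2} with Theorem~\ref{thm:dec}.

(a) Take $x=ut+st^{1/3}$. Then $t^{-1/3}\Delta_1\Rightarrow\sigma(u)\xi_2-\sigma(u-\lambda)\xi_1-\frac\lambda2s$, so it suffices to show that $\Pb(\Delta_2<0)\to1$. If $u+\lambda<1$, then $\Delta_2/t\to-\lambda u<0$ in probability. If $u+\lambda\geq1$, then $\Delta_2/t\le(\N(x+1,t)-M)/t$, which tends to $\frac14(1-u)^2-m\le\frac14\lambda^2-m<0$.

(b) Take $x=st^{1/3}$. Then $t^{-1/3}(\Delta_1,\Delta_2)\Rightarrow(Z_1,Z_2)$, jointly with
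\[
t^{-1/3}\big(\N(x+M+N+1,t)-\tfrac14(1-\lambda)^2t\big)\Rightarrow-\tfrac{1-\lambda}2s-\sigma(\lambda)\xi_3 .
\]
Conditioning on $\xi_2,\xi_3$ shows that $Z_1+(Z_2)_+$ has no atoms.

(c) Take $x=st^{1/3}$. Now $\Delta_2/t\to-\lambda u/2>0$, so $(\Delta_2)_+=\Delta_2$ with probability tending to one, and $t^{-1/3}(\Delta_1+\Delta_2)\Rightarrow\sigma(\lambda)(\xi_3-\xi_1)-\lambda s$.
\end{proof}

\begin{remark}
Blocks of width $t^{2/3}$ are treated in~\cite{BB21} and~\cite[Proposition 3.10]{BF22} by inserting the known convergence to the Airy$_2$ process into the identities of Section~\ref{sec:exact}. That substitution uses neither Theorem~\ref{thm:dec} nor Theorem~\ref{thm:loc}, and we do not repeat it.
\end{remark}

\section{Two couplings}\label{sec:couplings}

\subsection{The minimum of independent processes}

\begin{lem}\label{lem:min}
Let $F_1,\dots,F_n$ be counting functions. Let $\cP_1,\dots,\cP_n$ be independent Poisson fields, with evolutions $\Phi^1,\dots,\Phi^n$. On the same probability space there is a Poisson field $\cP$ whose evolution $\Phi$ satisfies, almost surely for all $t$,
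\[
\min_j\Phi^j_{0,t}F_j\ \le\ \Phi_{0,t}\min_jF_j .
\]
\end{lem}

\begin{proof}
Write $F_j(z,s)=(\Phi^j_{0,s}F_j)(z)$ and $H=\min_jF_j$. Let $J(z,s)$ be the smallest $j$ with $F_j(z,s-)=H(z,s-)$. At each site we use the clock of this lowest process:
\[
s\in\cP(z)\quad\Longleftrightarrow\quad s\in\cP_{J(z,s)}(z).
\]
The index $J(z,\cdot)$ is predictable for the joint filtration of $\cP_1,\dots,\cP_n$. So each $\cP(z)$ has intensity $\sum_j\mathbf 1_{\{J(z,s)=j\}}=1$, and different sites have no common marks. By Watanabe's theorem~\cite[Chapter II]{Br81}, point processes with these two properties are independent rate one Poisson processes.

If $s\notin\cP(z)$, then the lowest process does not move at $(z,s)$ and the others cannot decrease, so $H(z,s)=H(z,s-)$. If $s\in\cP(z)$, then no other site is updated at time $s$. Since $H(\cdot,s)$ is a counting function,
\[
H(z,s)\le\min\{H(z-1,s-),\,H(z+1,s-)+1\}.
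\]
Thus $H$ changes only at marks of $\cP$, and at such a mark $H(\cdot,s)\le U_zH(\cdot,s-)$. As $U_z$ preserves order, induction over the marks of $\cP$ gives $H(\cdot,t)\le\Phi_{0,t}H(\cdot,0)$.
\end{proof}

\subsection{Discrepancies with the stationary process}

Let $\eta_t$ be the configuration of the step process $\N$. Let $\zeta_t$ be the TASEP driven by the same marks and started from an independent Bernoulli product measure of density $\rho$. This measure is stationary~\cite{Li99}.

\begin{lem}\label{lem:disc}
For each $\e>0$ there is $C$ such that, for all large $t$, all $\rho\in[\e,1-\e]$ and all integers $x$ with $|x-(1-2\rho)t|\le t^{2/3}$,
\[
\Pb(\eta_t(x)\ne\zeta_t(x))\le Ct^{-1/3}.
\]
\end{lem}

\begin{proof}
\emph{Step 1: The gap has a small mean.} Let $S(z,t)$ be the counting function of $\zeta_t$, normalized by $S(1,0)=0$. By \eqref{eq:wedge}, $S(\cdot,0)\le w_0$, so the gap $G(z)=\N(z,t)-S(z,t)$ is nonnegative. The stationary current through a bond has mean rate $\rho(1-\rho)$, hence $\E S(z,t)=\rho(1-\rho)t-\rho(z-1)$. Using the bound $\E\N(z,t)\le\mu(z,t)+C_1t^{1/3}$ from Proposition~\ref{prop:onepoint} and completing the square, we get
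\begin{equation}\label{eq:gap}
\E G(z)\le C_1t^{1/3}+\frac{(z-(1-2\rho)t)^2}{4t}\le(C_1+1)t^{1/3}
\end{equation}
for $|z-(1-2\rho)t|\le2t^{2/3}$.

\emph{Step 2: The gap bounds the number of discrepancies.} Run two more processes with the same marks, started from $\zeta^+_0=\max\{\eta_0,\zeta_0\}$ and $\zeta_0^-=\min\{\eta_0,\zeta_0\}$. Normalize their counting functions by $S^\pm(1,0)=0$. Initially each of $S^\pm$ equals $S$ on one side of the site $1$ and $w_0$ on the other. So $S\le S^\pm\le\N$ at time $0$, and hence at time $t$. In other words, $D^\pm(z)=S^\pm(z,t)-S(z,t)$ lies in $[0,G(z)]$. By attractiveness, both $\eta_t$ and $\zeta_t$ lie between $\zeta^-_t$ and $\zeta^+_t$. For $L=\lfloor t^{2/3}\rfloor$ this yields
\begin{equation}\label{eq:count}
\begin{aligned}
\sum_{z=x-L}^{x-1}(\eta_t(z)-\zeta_t(z))_+&\le\sum_{z=x-L}^{x-1}(\zeta^+_t(z)-\zeta_t(z))\\
&=D^+(x-L)-D^+(x)\le G(x-L),\\
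\sum_{z=x}^{x+L-1}(\zeta_t(z)-\eta_t(z))_+&\le\sum_{z=x}^{x+L-1}(\zeta_t(z)-\zeta^-_t(z))\\
&=D^-(x+L)-D^-(x)\le G(x+L).
\end{aligned}
\end{equation}

\emph{Step 3: From a window to one site.} Let $p_+(z)=\Pb(\eta_t(z)>\zeta_t(z))$ and $p_-(z)=\Pb(\eta_t(z)<\zeta_t(z))$. Let $\tilde\eta_t$ be started from the step $w_{-1}$, with the same marks. Then $\tilde\eta_t\le\eta_t$ by attractiveness. By translation invariance, $(\eta_t(z+1),\zeta_t(z+1))$ has the law of $(\tilde\eta_t(z),\zeta_t(z))$. So $p_+$ is nonincreasing and $p_-$ is nondecreasing. Taking expectations in \eqref{eq:count} now gives
\[
Lp_+(x)\le\E G(x-L),\qquad Lp_-(x)\le\E G(x+L),
\]
and \eqref{eq:gap} completes the proof.
\end{proof}

\section{Asymptotics for the step initial condition}\label{sec:step}

\subsection{Independence at distant points}

We use the following form of~\cite[Lemma 4.1]{BC11}.

\begin{lem}\label{lem:order}
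Suppose that $X_t$ and $Y_t$ converge in distribution to the same law on $\R$, and that $\Pb(X_t\le Y_t+\e)\to1$ for every $\e>0$. Then $X_t-Y_t\to0$ in probability.
\end{lem}

\begin{proof}
The pairs $(X_t,Y_t)$ are tight. Any subsequential limit $(X,Y)$ has $X\le Y$ and $\E\arctan X=\E\arctan Y$. Hence $X=Y$ almost surely.
\end{proof}

\begin{thm}\label{thm:dec}
Let $x_1,\dots,x_n$ be integers depending on $t$. Assume that the ratios $x_i/t$ stay in a compact subset of $(-1,1)$, and that $|x_i-x_j|/t^{2/3}\to\infty$ for $i\ne j$. Then
\[
\bigg(\frac{\mu(x_i,t)-\N(x_i,t)}{\sigma(x_i/t)\,t^{1/3}}\bigg)_{1\le i\le n}\Rightarrow(\xi_1,\dots,\xi_n).
\]
\end{thm}

\begin{proof}
Passing to subsequences, we may assume that $x_i/t\to\alpha_i$, and by \eqref{eq:TW} that $n\geq2$. Let $d=\min_{i\ne j}|x_i-x_j|$ and $\tau=t^{5/3}/d$. Then $\tau\to\infty$ and $\tau/t\to0$. We restart at time $\tau$ from the steps
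\[
F_j=k_j+w_{y_j},\qquad y_j=\lfloor x_j\tau/t\rfloor,\qquad k_j=\lfloor\mu(y_j,\tau)\rfloor .
\]
Apply Lemma~\ref{lem:min} to $F_1,\dots,F_n$, with time starting at $\tau$. Extend the resulting field $\cP$ to $[0,\tau]$ by independent marks, and let it drive $\N$. Define
\[
\begin{gathered}
X_i=\frac{\N(x_i,t)-\mu(x_i,t)}{t^{1/3}},\qquad
Y_i=\frac{(\Phi_{\tau,t}F_i)(x_i)-\mu(x_i,t)}{t^{1/3}},\\
Z_{ij}=\frac{(\Phi^j_{\tau,t}F_j)(x_i)-\mu(x_i,t)}{t^{1/3}}.
\end{gathered}
\]
The variables $Z_{11},\dots,Z_{nn}$ are independent. We show that $X_i-Z_{ii}\to0$ in probability.

\emph{Step 1: One-point laws.} The variable $(\Phi^j_{\tau,t}F_j)(x_i)$ is distributed as $k_j+\N(x_i-y_j,t-\tau)$, and $(x_i-y_j)/(t-\tau)\to\alpha_i$. Since $\mu$ is quadratic,
\[
k_j+\mu(x_i-y_j,t-\tau)=\mu(x_i,t)+\frac{\tau(x_i-x_j)^2}{4t(t-\tau)}+O(1).
\]
The middle term vanishes for $j=i$. For $j\ne i$ it is at least $d/(4t^{1/3})$, which is much larger than $t^{1/3}$. By \eqref{eq:TW}, each of $X_i$, $Y_i$ and $Z_{ii}$ converges in distribution to $-\sigma(\alpha_i)\xi$, while $Z_{ij}\to+\infty$ in probability for $j\ne i$.

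\emph{Step 2: Comparison of $X_i$ with $Y_i$.} Apply \eqref{eq:wedge} to $\N(\cdot,\tau)$ with $y=y_i$, and evolve to time $t$. This gives
\[
X_i\le Y_i+t^{-1/3}\big(\N(y_i+1,\tau)-k_i\big).
\]
By \eqref{eq:TW} at time $\tau=o(t)$, the last term tends to $0$ in probability. Lemma~\ref{lem:order} gives $X_i-Y_i\to0$ in probability.

\emph{Step 3: Comparison of $Z_{ii}$ with $Y_i$.} By Lemma~\ref{lem:min},
\[
\min_j\Phi^j_{\tau,t}F_j\le\Phi_{\tau,t}\min_jF_j\le\Phi_{\tau,t}F_i,
\]
so $\min_jZ_{ij}\le Y_i$. By Step 1, this minimum equals $Z_{ii}$ with probability tending to one. Lemma~\ref{lem:order} gives $Z_{ii}-Y_i\to0$ in probability.

Hence $(X_1,\dots,X_n)$ has the same limit as the vector $(Z_{11},\dots,Z_{nn})$, whose coordinates are independent.
\end{proof}

\subsection{Gaussian increments at short distances}

\begin{thm}\label{thm:loc}
Let $x$ and $\ell$ be integers depending on $t$, with $x/t\to\alpha\in(-1,1)$, $\ell\to\infty$ and $\ell/t^{2/3}\to0$. Then
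\[
\frac{\N(x,t)-\N(x+\ell,t)-\big(\mu(x,t)-\mu(x+\ell,t)\big)}{\frac12\sqrt{(1-\alpha^2)\ell}}\Rightarrow\mathcal G .
\]
\end{thm}

\begin{proof}
Choose $\rho$ with $(1-2\rho)t=x+\ell/2$. Then $\mu(x,t)-\mu(x+\ell,t)=\rho\ell$ and $\rho(1-\rho)\to\frac14(1-\alpha^2)$. By Lemma~\ref{lem:disc},
\[
\E\bigg|\N(x,t)-\N(x+\ell,t)-\sum_{z=x}^{x+\ell-1}\zeta_t(z)\bigg|\le C\ell t^{-1/3}=o(\sqrt\ell).
\]
The sum is binomial with parameters $\ell$ and $\rho$, so the central limit theorem applies.
\end{proof}

\begin{remark}
Written in terms of $h$, Theorem~\ref{thm:dec} is~\cite[Theorem 5.1]{BF22}, where the restriction to a compact set of directions is implicit. Theorem~\ref{thm:loc} contains~\cite[Theorem 5.4]{BF22}. To see this, take the endpoints $\alpha t+\beta t^{1-\delta/2}+\gamma_it^\delta$; the two centerings differ by $O(1+t^{2\delta-1})=o(t^{\delta/2})$.
\end{remark}

\appendix

\section{The one-point input}

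For the step initial condition, let $T(p,q)$ be the time at which the $q$-th particle from the right makes its $p$-th jump. For $q\geq1$ and $q+x-1\geq1$,
\begin{equation}\label{eq:NT}
\{\N(x,t)\ge q\}=\{T(q+x-1,q)\le t\}.
\end{equation}
By~\cite[Proposition 1.4]{Jo00}, $T(p,q)$ has the law of the largest eigenvalue of $XX^*$, where $X$ is a $q\times p$ matrix of independent standard complex Gaussians. This law is symmetric in $p$ and $q$. Put $e(p,q)=(\sqrt p+\sqrt q)^2$. We use two published facts, both valid for $p/q$ in a compact subset of $(0,\infty)$. First, as $p,q\to\infty$,
\begin{equation}\label{eq:A1}
\frac{T(p,q)-e(p,q)}{(pq)^{-1/6}e(p,q)^{2/3}}\Rightarrow\xi .
\end{equation}
This is~\cite[Theorem 1.6]{Jo00} for a fixed ratio and~\cite[Theorem 1.1]{BBP05} in general. Second, by~\cite[Theorem 2]{LR10}, there is $C$ such that for all $k>0$,
\begin{equation}\label{eq:A2}
\Pb\big(T(p,q)\le e(p,q)-k\big)\le C\exp\big(-k^3/(Cq)\big).
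\end{equation}
It remains to rewrite these facts in terms of $\N$.

\begin{prop}\label{prop:onepoint}
The convergence \eqref{eq:TW} holds. Moreover, for each $\e>0$ there is $C_1$ such that
\[
\E\N(x,t)\le\mu(x,t)+C_1t^{1/3}
\]
for all large $t$ and all integers $|x|\le(1-\e)t$.
\end{prop}

\begin{proof}
Write $\mu=\mu(x,t)$. Since $\mu+x=(t+x)^2/(4t)$, we have $e(\mu+x,\mu)=t$.

For the first claim fix $s\in\R$, and take $q=\lceil\mu-s\sigma(\alpha)t^{1/3}\rceil$ and $p=q+x-1$. Then $\sqrt{pq}\sim\frac14(1-\alpha^2)t$. As $(\partial_p+\partial_q)e=e/\sqrt{pq}$, we find
\[
t^{-1/3}(t-e(p,q))\to\frac{4s\sigma(\alpha)}{1-\alpha^2}=\frac{2^{2/3}s}{(1-\alpha^2)^{1/3}} .
\]
The denominator in \eqref{eq:A1} is asymptotic to $2^{2/3}(1-\alpha^2)^{-1/3}t^{1/3}$. So \eqref{eq:NT} gives $\Pb(\N(x,t)\ge q)\to\Pb(\xi\le s)$, which is \eqref{eq:TW}.

For the second claim let $q=\mu+k$ be an integer with $k\ge1$, and let $p=q+x-1$. Both $p$ and $q$ lie in $[\e^2t/4+k-1,\,t+k]$, so $p/q$ stays in a compact subset of $(0,\infty)$. Also $e(p,q)\ge e(\mu+x,\mu+k)\ge t+k$. By \eqref{eq:NT} and \eqref{eq:A2},
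\[
\Pb(\N(x,t)\ge\mu+k)\le C\exp\Big(-\frac{k^3}{C(t+k)}\Big)\le Ce^{-k^3/(2Ct)}+Ce^{-k^2/(2C)}.
\]
Summing over $q$ gives $\E(\N(x,t)-\mu)_+=O(t^{1/3})$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAV11} G.~Amir, O.~Angel, and B.~Valk\'o. The TASEP speed process. \emph{Ann. Probab.}, 39:1205--1242, 2011.

\bibitem{AHR09} O.~Angel, A.~Holroyd, and D.~Romik. The oriented swap process. \emph{Ann. Probab.}, 37:1970--1998, 2009.

\bibitem{BBP05} J.~Baik, G.~Ben Arous, and S.~P\'ech\'e. Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices. \emph{Ann. Probab.}, 33:1643--1697, 2005.

\bibitem{BSS14} R.~Basu, V.~Sidoravicius, and A.~Sly. Last passage percolation with a defect line and the solution of the slow bond problem. arXiv:1408.3464, 2014.

\bibitem{BC11} G.~Ben Arous and I.~Corwin. Current fluctuations for TASEP: a proof of the Pr\"ahofer--Spohn conjecture. \emph{Ann. Probab.}, 39:104--138, 2011.

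\bibitem{BB21} A.~Borodin and A.~Bufetov. Color-position symmetry in interacting particle systems. \emph{Ann. Probab.}, 49:1607--1632, 2021.

\bibitem{Br81} P.~Br\'emaud. \emph{Point Processes and Queues: Martingale Dynamics}. Springer, 1981.

\bibitem{BD26} A.~Bufetov and A.~Dordzhiev. Second-class particle in ASEP. Rarefaction fan. arXiv:2611.23191, 2026.

\bibitem{BF22} A.~Bufetov and P.L.~Ferrari. Shock fluctuations in TASEP under a variety of time scalings. \emph{Ann. Appl. Probab.}, 32:3614--3644, 2022. Statement numbers refer to arXiv:2003.12414.

\bibitem{CP15} E.~Cator and L.~Pimentel. On the local fluctuations of last-passage percolation models. \emph{Stoch. Proc. Appl.}, 125, 2015.

\bibitem{CFP12} I.~Corwin, P.L.~Ferrari, and S.~P\'ech\'e. Universality of slow decorrelation in KPZ growth. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 48:134--150, 2012.

\bibitem{DZ26} D.~Dauvergne and L.~Zhang. The directed landscape in half-space. arXiv:2604.10020, 2026.

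\bibitem{Fer08} P.L.~Ferrari. Slow decorrelations in KPZ growth. \emph{J. Stat. Mech.}, P07022, 2008.

\bibitem{FG25} P.L.~Ferrari and S.~Gernholt. Decoupling and decay of two-point functions in a two-species (T)ASEP. arXiv:2504.00765, 2025.

\bibitem{FGN19} P.L.~Ferrari, P.~Ghosal, and P.~Nejjar. Limit law of a second class particle in TASEP with non-random initial condition. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 55:1203--1225, 2019.

\bibitem{FN15} P.L.~Ferrari and P.~Nejjar. Anomalous shock fluctuations in TASEP and last passage percolation models. \emph{Probab. Theory Relat. Fields}, 161:61--109, 2015.

\bibitem{FN24} P.L.~Ferrari and P.~Nejjar. The second class particle process at shocks. \emph{Stoch. Proc. Appl.}, 170, 2024. arXiv:2309.09570.

\bibitem{FO18} P.L.~Ferrari and A.~Occelli. Universality of the GOE Tracy--Widom distribution for TASEP with arbitrary particle density. \emph{Electron. J. Probab.}, 23(51):1--24, 2018.

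\bibitem{Jo00} K.~Johansson. Shape fluctuations and random matrices. \emph{Comm. Math. Phys.}, 209:437--476, 2000.

\bibitem{LR10} M.~Ledoux and B.~Rider. Small deviations for beta ensembles. \emph{Electron. J. Probab.}, 15:1319--1343, 2010.

\bibitem{Li99} T.M.~Liggett. \emph{Stochastic Interacting Systems: Contact, Voter and Exclusion Processes}. Springer, 1999.

\bibitem{MQR21} K.~Matetski, J.~Quastel, and D.~Remenik. The KPZ fixed point. \emph{Acta Math.}, 227:115--203, 2021.

\bibitem{N18} P.~Nejjar. Transition to shocks in TASEP and decoupling of last passage times. \emph{ALEA}, 15:1311--1334, 2018.

\bibitem{Ro81} H.~Rost. Non-equilibrium behaviour of a many particle process: density profile and local equilibria. \emph{Z. Wahrsch. Verw. Gebiete}, 58:41--53, 1981.

\bibitem{Sep98} T.~Sepp\"al\"ainen. Coupling the totally asymmetric simple exclusion process with a moving interface. \emph{Markov Process. Related Fields}, 4:593--628, 1998.

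\end{thebibliography}

\end{document}
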